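# Explicit minimal free resolutions of symbolic powers of matroids and valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantero and Nguyen described the minimal generators of the symbolic powers of the Stanley–Reisner ideal of a matroid. We construct the whole minimal free resolution of every symbolic power, over any field, with a closed formula for the differentials. The construction applies to all ideals $\bigcap_B\mathfrak p_B^{w(B)}$ whose exponents form a valuated matroid. We extend the Mantero–Nguyen description of the generators to these ideals, and we show that both results characterize valuated matroids.

## 1. Introduction

Let $K$ be a field, $E=\{1,\dots,n\}$ and $R=K[x_1,\dots,x_n]$. For $S\subseteq E$, let $\epsilon_S$ be its indicator vector, $x_S=\prod_{i\in S}x_i$ and $\mathfrak p_S=(x_i:i\in S)$. For $a\in\mathbb Z^E$, put $a(S)=\sum_{i\in S}a_i$. We write $G(I)$ for the set of minimal monomial generators of a monomial ideal $I$.

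The cover ideal of a matroid $M$ of rank $c\geq1$ on $E$ is $J=\bigcap_B\mathfrak p_B$, where $B$ runs over the bases. It is the Stanley–Reisner ideal of the dual matroid. Its symbolic powers are $J^{(\ell)}=\bigcap_B\mathfrak p_B^\ell$.

### 1.1. Previously known results

**Generators.** The Structure Theorem of Mantero and Nguyen [MN1] states that $G(J^{(\ell)})$ consists of the products $m_1\cdots m_s$ of squarefree monomials $m_j\in G(J^{(\ell_j)})$ with nested supports and $\sum\ell_j=\ell$. They deduce that the symbolic Rees algebra is generated in degrees at most $c$. See [DFKT] for related independent work.

**Resolutions.** Novik, Postnikov and Sturmfels [NPS] constructed the minimal resolution for $\ell=1$. For uniform matroids, the Betti numbers of all symbolic powers were found in [Ma] and [B+].

In 2026, Mantero and Nguyen [MN3] resolved $J$ minimally by iterated mapping cones. They identified its multigraded shifts with the squarefree minimal generators of its symbolic powers, and showed that this property characterizes matroids. They also announced a sequel that treats all $J^{(\ell)}$ by mapping cones and relates their Betti numbers to generators of higher symbolic powers.

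**Cohen–Macaulayness.** All $R/J^{(\ell)}$ are Cohen–Macaulay [MT, V1]. This was extended to exponents induced by weights on the vertices [V2, Theorem 4.1.6], and to $J^{(\ell)}:m$ for squarefree monomials $m$ [MN2].

### 1.2. Setting

A *weighted family* is a nonempty collection $\mathcal B$ of $c$-element subsets of $E$, where $c\ge1$, together with a function $w:\mathcal B\to\mathbb Z$. Put $w=-\infty$ outside $\mathcal B$, and define
$$J(w)=\bigcap_{B\in\mathcal B}\mathfrak p_B^{w(B)},\qquad \nu_w(a)=\min_{B\in\mathcal B}\bigl(a(B)-w(B)\bigr)\quad(a\in\mathbb Z^E).$$
Here $\mathfrak p^m=R$ for $m\le0$. For $a\in\mathbb N^E$, we have $x^a\in J(w+\ell)$ if and only if $\nu_w(a)\ge\ell$. A set $B$ attaining the minimum is called *$a$-optimal*.

The weighted family is a *valuated matroid* [DW] if, for all $X,Y\in\mathcal B$ and $i\in X\setminus Y$, there is $h\in Y\setminus X$ with
$$w(X-i+h)+w(Y+i-h)\ \ge\ w(X)+w(Y).\tag{1}$$
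On the bases of a matroid, $w=0$ gives $J(w+\ell)=J^{(\ell)}$, and $w(B)=-u(B)$ gives $J^{(\ell)}:x^u$ for any monomial $x^u$. Valuated matroids need not come from vertex weights. For example, the degrees of the nonzero maximal minors of any full-rank $c\times n$ matrix of univariate polynomials form one.

For a valuated matroid, the $a$-optimal sets are the bases of a matroid $M^a$ (Lemma 2.1). This is the initial matroid of tropical geometry [AK, Sp]. For $w=0$ it is the focal matroid of [MN3]. For $a\in\mathbb N^E$, let $M_a$ be the restriction of $M^a$ to $\operatorname{supp}a$.

Let $L$ be a nonempty loopless matroid. On the exterior algebra with generators $e_j$, $j\in L$, let $\partial$ be the graded derivation with $\partial e_j=1$. Let $D$ be the span of the monomials $e_S$ with $S$ dependent. The *Orlik–Solomon algebra* and its reduced version are
$$A(L)=\textstyle\bigwedge(e_j:j\in L)\big/(D+\partial D),\qquad \bar A(L)=\ker\bigl(\partial:A(L)\to A(L)\bigr).$$
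We use the following standard facts [OS, Bj].

- The Hilbert series of $A(L)$ is $\pi(L;y)=\sum_F|\mu(\emptyset,F)|\,y^{\operatorname{rk}F}$, summed over the lattice of flats.
- The complex $(A(L),\partial)$ is exact, since $\partial(e_ju)+e_j\partial u=u$. Hence $\bar A(L)$ has Hilbert series $\pi(L;y)/(1+y)$.
- A basis of $\bar A^i(L)$ consists of the $\partial e_S$, where $S$ is a no-broken-circuit set of size $i+1$ containing the least element of $L$. In particular, $\bar A^i(L)\neq0$ exactly when $0\le i<\operatorname{rk}L$.

### 1.3. Results

**Theorem A (the resolution).** *Let $w$ be a valuated matroid, and suppose $J(w+\ell)\ne R$. For $i\geq 0$ put*
$$\mathcal Q_i=\bigoplus_{x^a\in G(J(w+\ell+i))}R(-a)\otimes_KA^i(M_a),\qquad \mathcal Z_i=\bigoplus_{x^a\in G(J(w+\ell+i))}R(-a)\otimes_K\bar A^i(M_a).$$
*Write $u[a]$ for $1\otimes u$ in the summand indexed by $a$. For an independent set $\{t_1,\dots,t_i\}$ of $M_a$, let $P_q$ be the parallel class of $t_q$ in $M_a$, and set*
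$$d\bigl(e_{t_1}\cdots e_{t_i}[a]\bigr)=\sum_{q=1}^i(-1)^{q-1}\,x_{P_q}\;e_{t_1}\cdots\widehat{e_{t_q}}\cdots e_{t_i}\,[a-\epsilon_{P_q}].\tag{2}$$
*Then $d$ is well defined, and:*

1. *$(\mathcal Q,d)$ is the minimal multigraded free resolution of $J(w+\ell)/J(w+\ell+1)$.*
2. *$\mathcal Z$ is a subcomplex. With the augmentation $1[a]\mapsto x^a$, it is the minimal multigraded free resolution of $J(w+\ell)$.*
3. *If $x^a\in G(J(w+\ell+i))$, then $\beta_{i,a}(J(w+\ell))$ is the coefficient of $y^i$ in $\pi(M_a;y)/(1+y)$. All other Betti numbers vanish.*
4. *$R/J(w+\ell)$ is Cohen–Macaulay.*

For ordinary matroids, Corollary 5.1 rewrites all of this in terms of chains of flats.

Given $k\ge1$, every $a\in\mathbb N^E$ has a unique decomposition into vectors of $\mathbb N^E$, its *layers*, of the form
$$a=a^{(1)}+\dots+a^{(k)},\qquad a^{(1)}\ge\dots\ge a^{(k)}\ge a^{(1)}-\epsilon_E.$$
Explicitly, $a^{(j)}_i=\lfloor(a_i+k-j)/k\rfloor$.

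**Theorem B (weighted Structure Theorem).** *Let $w$ be a valuated matroid, let $k\ge1$, and suppose $J(kw+\ell)\neq R$. Then $G(J(kw+\ell))$ consists exactly of the products $m_1\cdots m_k$ such that*
$$m_k\mid m_{k-1}\mid\dots\mid m_1\mid x_Em_k,\qquad m_j\in G(J(w+\ell_j)),\qquad \ell_j\ge-\max w,\qquad \sum_j\ell_j=\ell.$$
*Moreover, the symbolic Rees algebra $\bigoplus_{k\ge0}J(kw)$ of $J(w)$ is generated over $R$ in degrees at most $c$.*

The Structure Theorem of [MN1] is the case $w=0$, $k=\ell$. Indeed, the minimal generators of $J^{(\ell)}$ have all exponents at most $\ell$, so their layers are squarefree.

**Theorem C (sharpness).** *For a weighted family $w$, the following are equivalent.*

1. *$w$ is a valuated matroid.*
2. *For every $\ell$, if $\beta_{1,a}(J(w+\ell))\ne0$ then $x^a\in J(w+\ell+1)$.*
3. *The description of the generators in Theorem B holds for $k=2$ whenever $J(2w+\ell)\ne R$.*
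4. *$R/J(2w+\ell)$ is Cohen–Macaulay whenever it is nonzero.*

**What is new.** Theorem A extends the Structure Theorem from generators to all syzygies and the maps between them. To my knowledge, no formula for the differentials was known for general matroids when $\ell\ge2$. The extension to valuated matroids in Theorems A and B, and the converse in Theorem C, are also new.

The Betti numbers in the special case $w=0$ may overlap with the sequel announced in [MN3], which I have not seen. That announcement promises neither explicit differentials nor weights.

## 2. The order function

A function $\nu$ on $\mathbb Z^E$ or $\mathbb N^E$ is *supermodular* if
$$\nu(a)+\nu(b)\le\nu(a\vee b)+\nu(a\wedge b),$$
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. By telescoping, this is equivalent to
$$\nu(b+\epsilon_i)+\nu(b+\epsilon_j)\le\nu(b)+\nu(b+\epsilon_i+\epsilon_j)\qquad\text{for all }b\text{ and all }i\ne j.\tag{3}$$
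We say that $\nu$ has *unit steps* if $\nu(a+\epsilon_i)-\nu(a)\in\{0,1\}$ for all $a$ and $i$. Every $\nu_w$ has unit steps and satisfies $\nu_w(a+\epsilon_E)=\nu_w(a)+c$.

Suppose $\nu$ has unit steps. Call $a\in\mathbb N^E$ *basic* if $\nu(a-\epsilon_i)=\nu(a)-1$ for every $i\in\operatorname{supp}a$. For $\nu_w$, this means that every element of $\operatorname{supp}a$ lies in an $a$-optimal set. The ideals $I_\ell=(x^a:\nu(a)\ge\ell)$ satisfy
$$G(I_\ell)=\{x^a:\ a\text{ is basic and }\nu(a)=\ell\}\qquad\text{for }\ell\ge\nu(0).\tag{4}$$
Note that $\nu_w(0)=-\max w$.

The next lemma is standard in discrete convex analysis [DW, Mu]. We include a proof.

**Lemma 2.1.** *A weighted family $w$ is a valuated matroid if and only if $\nu=\nu_w$ is supermodular on $\mathbb Z^E$. In that case, the $a$-optimal sets are the bases of a matroid $M^a$ with rank function $S\mapsto\nu(a)-\nu(a-\epsilon_S)$.*

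*Proof.* Let $w$ be a valuated matroid, and put $f(B)=a(B)-w(B)$. The sets $X'=X-i+h$ and $Y'=Y+i-h$ in (1) satisfy $f(X')+f(Y')\le f(X)+f(Y)$. So if $X,Y$ are $a$-optimal, then so are $X',Y'$. Hence $M^a$ is a matroid.

Fix $S$ and put $g(B)=f(B)-|B\cap S|$. Choose $X$ minimizing $f$ and $Y$ minimizing $g$, with $|X\setminus Y|$ as small as possible. If $X\neq Y$, an exchange gives
$$f(X')+g(Y')\le f(X)+g(Y)+1.$$
By integrality, either $X'$ minimizes $f$ or $Y'$ minimizes $g$. Either case gives a closer pair, a contradiction. Thus $X=Y$, and $\nu(a)-\nu(a-\epsilon_S)=|X\cap S|$.

Every $a$-optimal $B$ satisfies $|B\cap S|\le\nu(a)-\nu(a-\epsilon_S)$. This proves the rank formula. Subadditivity of rank on two-element sets gives (3).

Conversely, suppose (1) fails for $X,Y,i$. For each $h\in Y\setminus X$, choose an integer $u_h$ with
$$w(X-i+h)-w(X)\ \le\ u_h\ <\ w(Y)-w(Y+i-h).$$
For a large integer $N$, define $p,q\in\mathbb Z^E$ as follows.

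| | $X\cap Y$ | $(X\setminus Y)-i$ | $i$ | $h\in Y\setminus X$ | $E\setminus(X\cup Y)$ |
|---|---|---|---|---|---|
| $p$ | $-N$ | $-N$ | $0$ | $u_h$ | $N$ |
| $q$ | $-N$ | $N$ | $-1$ | $u_h$ | $N$ |

Comparing coefficients of $N$, every $p$-optimal set is $X$ or some $X-i+h$. Likewise, every $q$-optimal set is $Y$ or some $Y+i-h$. By the choice of the $u_h$, the set $X$ is $p$-optimal and $Y$ is $q$-optimal.

Since $i\in X\setminus Y$, we get $\nu(p-\epsilon_i)=\nu(p)-1$ and $\nu(q+\epsilon_i)=\nu(q)$. But $p\wedge q=p-\epsilon_i$ and $p\vee q=q+\epsilon_i$. So $\nu$ is not supermodular. ∎

## 3. Proof of Theorem A

The construction uses only two properties of $\nu_w$. In §§3.1–3.4, **$\nu:\mathbb N^E\to\mathbb Z$ is any supermodular function with unit steps**. We put $I_\ell=(x^a:\nu(a)\ge\ell)$ and assume $\ell>\nu(0)$.

### 3.1. Local matroids

For $a\in\mathbb N^E$ and $S\subseteq\operatorname{supp}a$, put
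$$r_a(S)=\nu(a)-\nu(a-\epsilon_S).$$
This function vanishes on $\emptyset$, has unit steps, and is submodular. So it is the rank function of a matroid $M_a$ on $\operatorname{supp}a$. By Lemma 2.1, this agrees with the earlier notation.

The vector $a$ is basic exactly when $M_a$ is loopless. Also,
$$r_{a-\epsilon_j}(U)=r_a(U+j)-r_a(j)\qquad\text{for }U\subseteq(\operatorname{supp}a)-j.\tag{5}$$

Suppose $b,b'\le a$ and $\nu(b)=\nu(b')=\nu(a)$. Monotonicity and supermodularity give $\nu(b\wedge b')=\nu(a)$. Hence there is a least vector $a^\circ\le a$ with $\nu(a^\circ)=\nu(a)$. It is basic, and $a^\circ=a$ if $a$ is basic.

**Lemma 3.1.** *Let $b\le a$ with $\nu(b)=\nu(a)$. Then $b^\circ=a^\circ$. If $T\subseteq\operatorname{supp}a$ contains no loop of $M_a$, then $b$ and $a$ agree on $T$, and $M_b|T=M_a|T$.*

*Proof.* The first claim follows from the definition. If $b_t<a_t$, then $b\le a-\epsilon_t$, so $t$ is a loop of $M_a$. Thus $b$ and $a$ agree on $T$.

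For $S\subseteq T$, the vectors $a-\epsilon_S$ and $b$ have join $a$ and meet $b-\epsilon_S$. Supermodularity gives $\nu(a-\epsilon_S)\le\nu(b-\epsilon_S)$, and monotonicity gives equality. ∎

### 3.2. The complex

Put
$$\mathcal Q^\ell_i=\bigoplus_{a\text{ basic},\ \nu(a)=\ell+i}R(-a)\otimes A^i(M_a).$$
The sum is finite by (4). For **any** $a\in\mathbb N^E$ and $S\subseteq\operatorname{supp}a$, define an element of multidegree $a$ by
$$[a,S]=\begin{cases}x^{a-a^\circ}\,e_S[a^\circ]&\text{if $S$ is independent in }M_a,\\0&\text{otherwise.}\end{cases}$$
This makes sense by Lemma 3.1. If $a$ is basic, then $[a,S]=e_S[a]$ for all $S$.

Write $\partial e_S=\sum_{j\in S}\sigma(j,S)e_{S-j}$, where $\sigma(j,S)=\pm1$. Lemma 3.1 gives two rules.

- **(R1)** If $b\le a$, $\nu(b)=\nu(a)$, and $S$ is independent in $M_a$, then $[a,S]=x^{a-b}[b,S]$.
- **(R2)** If $S$ is dependent in $M_a$ and contains no loop, then $\sum_{j\in S}\sigma(j,S)[a,S-j]=0$.

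For (R2), note that $M_a|S=M_{a^\circ}|S$, so the sum is $x^{a-a^\circ}(\partial e_S)[a^\circ]=0$.

For basic $a$, we define the $R$-linear map $d$ by
$$d[a,S]=\sum_{j\in S}\sigma(j,S)\,x_j\,[a-\epsilon_j,S-j].\tag{6}$$

**Lemma 3.2.** *Formula (6) gives a well-defined map $d:\mathcal Q_i^\ell\to\mathcal Q_{i-1}^\ell$. The formula remains valid for nonbasic $a$ if $S$ is independent in $M_a$. Moreover, $d^2=0$ and $d\partial+\partial d=0$, where $\partial:\mathcal Q^\ell_i\to\mathcal Q^{\ell+1}_{i-1}$ acts on the Orlik–Solomon factors.*

*Proof.* Let $a$ be basic, and regard the right side of (6) as a linear map on the exterior algebra. We must show that it kills $e_T$ and $\partial e_T$ for every dependent set $T$.

By (5), $T-j$ is dependent in $M_{a-\epsilon_j}$ for each $j\in T$. So $e_T$ is killed. For $\partial e_T$ there are two cases.

*Case 1: $T$ contains no parallel pair.* The image of $\partial e_T$ is
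$$-\sum_{j\in T}\sigma(j,T)\,x_j\sum_{h\in T-j}\sigma(h,T-j)\,[a-\epsilon_j,T-j-h].$$
By (5), the dependent set $T-j$ contains no loop of $M_{a-\epsilon_j}$. So each inner sum vanishes by (R2).

*Case 2: $T=U\sqcup\{p,q\}$ with $p,q$ parallel.* Modulo dependent monomials, $\partial e_T=\pm(e_q-e_p)e_U$. We may assume that $U+p$, and hence $U+q$, is independent. We compare the images of $e_pe_U$ and $e_qe_U$ term by term.

The terms deleting $p$ and $q$ agree, since (R1) gives
$$x_p[a-\epsilon_p,U]=x_px_q[a-\epsilon_p-\epsilon_q,U]=x_q[a-\epsilon_q,U].$$
For $j\in U$, the elements $p,q$ are parallel nonloops in $M_{a-\epsilon_j}$, and hence in $M_{(a-\epsilon_j)^\circ}$. So $e_p=e_q$ in the Orlik–Solomon algebra of the latter matroid, and the terms deleting $j$ agree. Thus $d$ is well defined.

Now let $a$ be arbitrary and $S$ independent in $M_a$. Multiply formula (6) for $a^\circ$ by $x^{a-a^\circ}$. For $j\in S$, Lemma 3.1 gives $\nu(a^\circ-\epsilon_j)=\nu(a-\epsilon_j)$. Applying (R1) to each term yields (6) for $a$.

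For independent $S$ we also have $\partial[a,S]=\sum_j\sigma(j,S)[a,S-j]$. Both formulas can be iterated, because every set that occurs is independent in the relevant matroid. The two identities now follow from
$$\sigma(j,S)\,\sigma(h,S-j)=-\sigma(h,S)\,\sigma(j,S-h).\qquad∎$$

### 3.3. Resolving $I_\ell/I_{\ell+1}$

For a matroid $L$ and an integer $k$, let $C(L,k)$ be the complex with basis the $e_S$ such that $\operatorname{rk}S=k$. The element $e_S$ has homological degree $|S|$. The differential is $\partial$, with the terms of rank less than $k$ deleted. The next lemma is a form of the classical computation of matroid homology; compare [Bj].

**Lemma 3.3.** *If $L$ has a loop, then $C(L,k)$ is exact. Otherwise its homology is concentrated in degree $k$, where $e_S\mapsto e_S$ identifies it with $A^k(L)$.*

*Proof.* If $p$ is a loop, multiplication by $e_p$ is a contracting homotopy.

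In general, $C(L,k)$ is the direct sum of the complexes $C(L|F,k)$ over the flats $F$ of rank $k$. So, to prove concentration, we may assume $\operatorname{rk}L=k$. We induct on $|L|$, the case with a loop being done. If every element is a coloop, the complex has a single term, in degree $k$. Otherwise choose an element $p$ that is neither a loop nor a coloop. Then $C(L\setminus p,k)$ is a subcomplex, with quotient $C(L/p,k-1)$ shifted up by one. The long exact sequence completes the induction.

Finally, $C_k=\bigwedge^k/D^k$ and $C_{k-1}=0$. A dependent $(k+1)$-set either has rank $k$ or has its boundary in $D^k$. Hence $H_k=\bigwedge^k/(D^k+\partial D^{k+1})=A^k(L)$. ∎

**Proposition 3.4.** *$\mathcal Q^\ell$ is the minimal free resolution of $N=I_\ell/I_{\ell+1}$.*

*Proof.* Tensor the Koszul resolution of $R$ over $R\otimes_KR$ with $N$. This gives the standard nonminimal free resolution
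$$\mathcal K=R\otimes_K\textstyle\bigwedge K^E\otimes_KN$$
of $N$. It has an $R$-basis consisting of the elements
$$\langle a,S\rangle=1\otimes e_S\otimes x^{a-\epsilon_S},\qquad S\subseteq\operatorname{supp}a,\quad r_a(S)=\nu(a)-\ell.$$
Its differential is
$$\delta\langle a,S\rangle=\sum_{j\in S}\sigma(j,S)\bigl(x_j\langle a-\epsilon_j,S-j\rangle-\langle a,S-j\rangle\bigr),$$
where $\langle a,S-j\rangle=0$ if $r_a(S-j)<r_a(S)$.

Define $\phi:\mathcal K\to\mathcal Q^\ell$ on this basis by $\phi\langle a,S\rangle=[a,S]$. If $S$ is independent, then $\nu(a)=\ell+|S|$, so the image lies in $\mathcal Q^\ell_{|S|}$.

*Step 1: $\phi$ is a chain map.* If $S$ is independent, all the terms $\langle a,S-j\rangle$ vanish. Then $\phi\delta\langle a,S\rangle=d[a,S]$ by Lemma 3.2.

Let $S$ be dependent. If $S-j$ is independent, it has the same rank as $S$. Hence $\phi\langle a,S-j\rangle=[a,S-j]$ for every $j\in S$. We must therefore show that
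$$\sum_{j\in S}\sigma(j,S)\bigl(x_j[a-\epsilon_j,S-j]-[a,S-j]\bigr)=0.$$
If $S$ contains no loop, the first terms vanish by (5), and the second terms sum to zero by (R2).

Suppose $S$ contains a loop $p$. For $j\ne p$, both terms vanish, because $p$ is a loop of both $M_a$ and $M_{a-\epsilon_j}$. For $j=p$, both terms vanish by (5) if $S-p$ is dependent in $M_a$. Otherwise they cancel by (R1).

*Step 2: $\phi$ is a quasi-isomorphism.* Reduce modulo $\mathfrak m=(x_1,\dots,x_n)$. Fix a multidegree $a$, and put $k=\nu(a)-\ell$. Then $(\mathcal K/\mathfrak m\mathcal K)_a$ is $C(M_a,k)$, with the sign of the differential reversed.

By (6), $d\mathcal Q^\ell\subseteq\mathfrak m\mathcal Q^\ell$. If $a$ is basic, then $(\mathcal Q^\ell/\mathfrak m\mathcal Q^\ell)_a$ is $A^k(M_a)$, placed in homological degree $k$. If $a$ is not basic, it is zero. Lemma 3.3 therefore shows that $\phi\otimes_RK$ is a quasi-isomorphism.

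The cone of $\phi$ is a bounded complex of $\mathbb N^E$-graded free modules. Its lowest nonzero homology module $H$, if there were one, would satisfy $H/\mathfrak mH=0$. This contradicts the graded Nakayama lemma. So $\mathcal Q^\ell$ resolves $N$, and it is minimal because $d\mathcal Q^\ell\subseteq\mathfrak m\mathcal Q^\ell$. ∎

### 3.4. Resolving $I_\ell$

**Proposition 3.5.** *The subcomplex $\mathcal Z^\ell=\ker\partial\subseteq\mathcal Q^\ell$ is the minimal free resolution of $I_\ell$.*

*Proof.* It is a subcomplex because $d$ and $\partial$ anticommute. Its terms are the free modules $\bigoplus_a R(-a)\otimes\bar A^i(M_a)$. These are direct summands of the $\mathcal Q_i^\ell$, so $d\mathcal Z^\ell\subseteq\mathfrak m\mathcal Z^\ell$.

Since $\ell>\nu(0)$, every index $a$ is nonzero, so each $(A(M_a),\partial)$ is exact. We obtain short exact sequences
$$0\to\mathcal Z^\ell_i\to\mathcal Q^\ell_i\xrightarrow{\ \partial\ }\mathcal Z^{\ell+1}_{i-1}\to0,$$
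compatible with $d$ up to sign. By Proposition 3.4, the long exact sequence gives $H_i(\mathcal Z^\ell)\cong H_i(\mathcal Z^{\ell+1})$ for $i\ge1$, together with
$$0\to H_0(\mathcal Z^{\ell+1})\to H_0(\mathcal Z^\ell)\to I_\ell/I_{\ell+1}\to0.$$

In a fixed multidegree $u$, both $\mathcal Z^\ell$ and $I_\ell$ vanish once $\ell>\nu(u)$. Descending induction on $\ell$, in each multidegree, shows that $H_i(\mathcal Z^\ell)=0$ for $i\geq1$. It also shows that $H_0(\mathcal Z^\ell)$ and $I_\ell$ have the same multigraded Hilbert function.

The map $\eta:\mathcal Z^\ell_0\to I_\ell$, $1[a]\mapsto x^a$, is onto by (4). We have $\eta d(e_j[a])=x^a$ for every $j$, and $\bar A^1(M_a)$ is spanned by the differences $e_j-e_h$. So $\eta$ induces a surjection $H_0(\mathcal Z^\ell)\to I_\ell$. The equality of Hilbert functions makes it an isomorphism. ∎

### 3.5. End of the proof

By Lemma 2.1, the preceding results apply to $\nu=\nu_w$. It remains to identify (6) with (2).

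Let $a$ be basic, and let $P$ be the parallel class of $t$ in $M_a$. Then $\nu(a-\epsilon_P)=\nu(a)-1=\nu(a-\epsilon_t)$.

Every $j\in\operatorname{supp}a$ lies in an $a$-optimal set that meets $P$. This is clear for $j\in P$, and for $j\notin P$ it holds because $\{j,t\}$ is independent. Such a set is also $(a-\epsilon_P)$-optimal. Hence $a-\epsilon_P$ is basic, and Lemma 3.1 gives
$$(a-\epsilon_t)^\circ=a-\epsilon_P.$$
So (6) is (2). Parts 1–3 follow from (4) and Propositions 3.4 and 3.5.

Since $\operatorname{rk}M_a\le c$, we have $\mathcal Z_i=0$ for $i\ge c$. Thus $\operatorname{pd}R/J(w+\ell)\le c=\operatorname{ht}J(w+\ell)$, which proves part 4. ∎

## 4. Proof of Theorem B

**Generators.** Write the layers of $a$ as $a^{(j)}=a^{(1)}-\epsilon_{S_j}$, where $S_1\subseteq\dots\subseteq S_k$. By successive extension, the matroid $M^{a^{(1)}}$ has a basis containing a basis of each $S_j$. By the rank formula of Lemma 2.1, this basis is optimal for every layer.

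Since $a(B)-kw(B)=\sum_j\bigl(a^{(j)}(B)-w(B)\bigr)$, it follows that
$$\nu_{kw}(a)=\sum_{j=1}^k\nu_w(a^{(j)}).\tag{7}$$
It also follows that every $a$-optimal set for $kw$ is optimal for each layer. Hence, if $a$ is basic for $kw$, all its layers are basic for $w$.

Conversely, suppose all layers are basic, and let $i\in\operatorname{supp}a$. Let $j$ be the last index with $a^{(j)}_i=a_i^{(1)}$, a positive number. The layers of $a-\epsilon_i$ are those of $a$, with $a^{(j)}$ replaced by $a^{(j)}-\epsilon_i$. By (7), $\nu_{kw}(a-\epsilon_i)=\nu_{kw}(a)-1$. So $a$ is basic for $kw$.

The description of $G(J(kw+\ell))$ now follows from (4) and (7).

**The degree bound.** We may assume $J(w)\ne R$. Let $k>c$ and $x^a\in G(J(kw))$. The integers $\ell_j=\nu_w(a^{(j)})$ have sum zero and satisfy
$$\ell_1\ge\dots\ge\ell_k\ge\ell_1-c.$$
We claim that some nonempty proper subfamily has sum zero. The argument is classical; compare [La].

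The claim is clear if some $\ell_j=0$. Otherwise, add the terms one at a time, choosing a positive term when the running sum is at most zero and a negative term when it is positive. This is possible because the total is zero. All running sums lie in $(\ell_k,\ell_1]$, which contains at most $c$ integers. So two of the running sums after $0,1,\dots,k-1$ steps coincide, proving the claim.

If the subfamily has $k'$ members, the product of the corresponding monomials $x^{a^{(j)}}$ lies in $J(k'w)$. The product of the others lies in $J((k-k')w)$. So no algebra generator is needed in degree $k$. ∎

## 5. Ordinary matroids

Let $M$ be a matroid of rank $c$, with rank function $r$ and cover ideal $J$. Let $\mathbf F=(F_1\subseteq\dots\subseteq F_s)$, with $s\ge1$, be a chain of flats different from $E$, with repetitions allowed. Put $F_{s+1}=E$ and
$$m_{\mathbf F}=\prod_{j=1}^sx_{E\setminus F_j},\qquad \|\mathbf F\|=\sum_{j=1}^s\bigl(c-r(F_j)\bigr),\qquad M_{\mathbf F}=\bigoplus_{j=1}^s(M|F_{j+1})/F_j.$$
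For flats $F\subseteq F'$, put
$$\pi(F,F';y)=\sum_{F\subseteq H\subseteq F'}|\mu(F,H)|\,y^{r(H)-r(F)},$$
where $H$ runs over flats.

**Corollary 5.1.** *For every $\ell\ge1$, the minimal free resolution of $J^{(\ell)}$ has terms*
$$\mathcal Z_i=\bigoplus_{\|\mathbf F\|=\ell+i}R(-\deg m_{\mathbf F})\otimes\bar A^i(M_{\mathbf F}),$$
*where $\deg$ is the multidegree. In the differential (2), deleting $e_t$ with $t\in F_{j+1}\setminus F_j$ replaces $F_j$ by $\operatorname{cl}(F_j+t)$ and multiplies by $x_{\operatorname{cl}(F_j+t)\setminus F_j}$.*

*The nonzero multigraded Betti numbers are exactly*
$$\beta_{i,m_{\mathbf F}}(J^{(\ell)})=[y^i]\ \frac1{1+y}\prod_{j=1}^s\pi(F_j,F_{j+1};y),\qquad \|\mathbf F\|=\ell+i,\quad 0\le i<c-r(F_1).$$

*Proof.* Take $w=0$. For $a\ne0$, let $s=\max_t a_t$ and $F_j=\{t:a_t<j\}$. Then $x^a=\prod_{j\le s}x_{E\setminus F_j}$. Formula (7) with $k=s$ gives $\nu(a)=\sum_{j\le s}(c-r(F_j))$.

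For $S\subseteq\operatorname{supp}a$, the corresponding sets for $a-\epsilon_S$ are $F_j\cup(S\cap F_{j+1})$. Therefore
$$r_a(S)=\sum_{j=1}^s\Bigl(r\bigl(F_j\cup(S\cap F_{j+1})\bigr)-r(F_j)\Bigr).$$
That is, $M_a=\bigoplus_j(M|F_{j+1})/F_j$, as in [AK].

This matroid is loopless exactly when each $F_j$ is closed in $M|F_{j+1}$, that is, when all the $F_j$ are flats. In that case the parallel class of $t\in F_{j+1}\setminus F_j$ is $\operatorname{cl}(F_j+t)\setminus F_j$. Now apply Theorem A and the multiplicativity of $\pi$ on direct sums. ∎

**Example 5.2.** Let $M$ be the Fano plane and $\ell=2$. Write $p$ for a point and $L$ for a line. The contributing chains are as follows.

| $i$ | chain | number of chains | degree | $\pi(M_{\mathbf F};y)/(1+y)$ |
|---|---|---|---|---|
| 0 | $(p)$ | 7 | 6 | $1+2y$ |
| 0 | $(L,L)$ | 7 | 8 | $1$ |
| 1 | $(\emptyset)$ | 1 | 7 | $1+6y+8y^2$ |
| 1 | $(p,L)$ | 21 | 10 | $1+y$ |
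| 2 | $(\emptyset,L)$ | 7 | 11 | $1+3y+2y^2$ |

Over every field, the minimal resolution is therefore
$$0\to R(-11)^{14}\to R(-7)^6\oplus R(-10)^{21}\to R(-6)^7\oplus R(-8)^7\to J^{(2)}\to0.$$

## 6. Proof of Theorem C

If $w$ is a valuated matroid, then so is $2w$. Conditions 2, 3 and 4 then follow from Theorems A and B.

Suppose $w$ is not a valuated matroid, and put $\nu=\nu_w$. By Lemma 2.1, inequality (3) fails for some $b,i,j$. After adding a multiple of $\epsilon_E$, we may assume $b\in\mathbb N^E$. Since $\nu$ has unit steps, there is an integer $\ell>\nu(0)$ with
$$\nu(b)=\ell-1,\qquad\nu(b+\epsilon_i)=\nu(b+\epsilon_j)=\nu(b+\epsilon_i+\epsilon_j)=\ell.\tag{8}$$
Put $a=2b+\epsilon_i+\epsilon_j$.

**Condition 2 fails.** Choose minimal generators of $J(w+\ell)$ dividing $x^bx_i$ and $x^bx_j$, respectively. They are distinct, because $x^b\notin J(w+\ell)$. The syzygy between them is nonzero and has multidegree at most $b+\epsilon_i+\epsilon_j$. So some minimal first syzygy has multidegree $u\le b+\epsilon_i+\epsilon_j$. By (8), $x^u\notin J(w+\ell+1)$.

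**Condition 3 fails.** The monomial $x^a=(x^bx_i)(x^bx_j)$ lies in the proper ideal $J(2w+2\ell)$. Choose a minimal generator $x^u$ dividing it. The two layers of $u$ satisfy $u^{(1)}\le b+\epsilon_i+\epsilon_j$ and $u^{(2)}\le b$. Hence $\nu(u^{(1)})+\nu(u^{(2)})\le2\ell-1$. So $x^u$ does not have the form given in Theorem B.

**Condition 4 fails.** We use two classical facts.

- If $I$ is a monomial ideal and $R/I$ is Cohen–Macaulay, then $R/\sqrt{I:m}$ is Cohen–Macaulay for every monomial $m\notin I$ ([Ho]; see also [MT]).
- A Cohen–Macaulay Stanley–Reisner ring is connected in codimension one [Ha].

Put $f(B)=b(B)-w(B)-(\ell-1)\ge0$. This function attains the value $0$. By (8), $f(B)=0$ implies $i,j\in B$. The last equality in (8) then gives a set $B$ with $f(B)=1$ and $i,j\notin B$. Now
$$a(B)-2w(B)=2\ell-2+2f(B)+|B\cap\{i,j\}|\ \ge\ 2\ell.$$
Let $\mathcal B'$ be the family of sets for which equality holds. Every member of $\mathcal B'$ contains both of $i,j$ or neither, and both kinds occur. Moreover,
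$$J(2w+2\ell+1):x^a=\bigcap_{B\in\mathcal B'}\mathfrak p_B.$$
Sets of different kinds never differ by a single exchange. So the Stanley–Reisner ring defined by this ideal is not connected in codimension one. Hence $R/J(2w+2\ell+1)$ is not Cohen–Macaulay. ∎
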